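\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\Qs}{Q_{\rm s}}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\1}{\mathbf 1}

\title[Decay and continuation without moment assumptions]{Decay and continuation for the non-cutoff Boltzmann equation without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

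\begin{document}

\begin{abstract}
We study the spatially inhomogeneous Boltzmann equation without cutoff, for $\gamma\in(-3,0)$ and $s\in(0,1)$. We show that pointwise decay of any order $q>3+\gamma+2s$ persists under either of two conditions, neither of which contains a velocity weight. The first is scale invariant: the supremum of $f*_v|v|^\gamma$ is integrable in time. The second is that $\|f\|_{L^p_v}$, for one $p\ge1$ with $3/(3+\gamma+2s)<p<3/(3+\gamma)$, is uniformly locally in $L^P_{t,x}$ for a large \emph{finite} $P$. Under the second condition the bound is locally uniform in $x$ for all data, and uniform for periodic or well-distributed data.

In particular, when $\gamma+2s>0$, a periodic solution can be continued as long as its mass density stays in $L^P_{t,x}$. Nothing is assumed about the energy or entropy densities.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Boltzmann equation
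\begin{equation}\label{e.boltzmann}
(\partial_t+v\cdot\nabla_x)f=Q(f,f),\qquad f|_{t=0}=\fin,
\end{equation}
for a phase-space density $f(t,x,v)\ge0$ with $x,v\in\R^3$. Collisions are described by
\[
Q(F,u)(v)=\int_{\R^3}\int_{\Sp}B\,\big[F(v_*')u(v')-F(v_*)u(v)\big]\dd\sigma\dd v_*,
\qquad v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
With $\theta$ the angle between $\sigma$ and $v-v_*$, we take
\[
B=|v-v_*|^\gamma b(\cos\theta),\qquad c_b\le\theta^{2+2s}b(\cos\theta)\le c_b^{-1},\qquad \gamma\in(-3,0),\quad s\in(0,1).
\]

Whether large solutions of \eqref{e.boltzmann} can become singular is unknown, and one would like to know which quantities must blow up if they do. For $\gamma+2s\in[0,2]$ and rapidly decaying periodic solutions, Imbert and Silvestre \cite{IS} proved regularity under bounds on the mass, energy and entropy densities. Henderson, Snelson and Tarfulea \cite{HSTlower} reduced these to upper bounds on mass and energy. In \cite{HST} the same authors treated slowly decaying data and all soft potentials, by propagating the norm $\|f\|_{L^\infty_q}=\sup\vv^qf$. They assume bounds, uniform in $(t,x)$, on several weighted $L^1_v$ and $L^p_v$ norms. Recently Golding, Henderson and Silvestre \cite{GHS} showed that, for $q$ large, it is enough that $\|f(t)\|_{L^\infty_{3+\gamma}}$ be integrable in time.

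Each of these conditions assumes some weighted control of large velocities. Our aim is to remove the weights. The supremum in $(t,x)$ turns out to be unnecessary as well.

\subsection{Main results}

Solutions are classical, in the sense of Section~\ref{s.notation}, and $T$ is finite. Define the collision frequency and a Morrey norm by
\[
\nu_f(t,x,v)=\int_{\R^3}f(t,x,v+w)|w|^\gamma\dd w,\qquad
\|f(t)\|_{\cM}=\sup_{x,v\in\R^3,\ \rho>0}\rho^\gamma\int_{B_\rho(v)}f(t,x,w)\dd w .
\]

\begin{theorem}\label{t.one}
Let $q>3+\gamma+2s$, and let $f$ be a solution on $[0,T)$ with $\fin\in L^\infty_q$. There is $C=C(q,\gamma,s,c_b)$ such that, for all $t<T$,
\begin{align}
\|f(t)\|_{L^\infty_q}&\le\|\fin\|_{L^\infty_q}\exp\Big(C\int_0^t\|\nu_f(\tau)\|_{L^\infty(\R^6)}\dd\tau\Big),\label{e.one}\\
\log\big(e+\|f(t)\|_{L^\infty_q}\big)&\le\Big(\log\big(e+\|\fin\|_{L^\infty_q}\big)+Ct\Big)\exp\Big(C\int_0^t\|f(\tau)\|_{\cM}\dd\tau\Big).\label{e.morrey}
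\end{align}
\end{theorem}

Both time integrals are invariant under Galilean transformations and under all the scalings $f\mapsto\lambda\mu^{3+\gamma}f(\lambda t,\lambda\mu x,\mu v)$ of the equation. The range of $q$ is the largest natural one, since the kernel \eqref{e.K} of the collision operator is infinite for $\vv^{-q}$ when $q\le3+\gamma+2s$.

Since $\nu_f\lesssim\|f\|_{L^1_v}+\|f\|_{L_v^{3/(3+\gamma)+\eta}}$, the estimate \eqref{e.one} improves \cite[Theorem 1.1]{HST}. It drops the weights and the restriction $q>2+2s$, and it replaces a tower of exponentials by a single one. Moreover, $\|f\|_\cM$ is controlled by the unweighted norm of $L^\infty_xL_v^{3/(3+\gamma),\infty}$, which in turn is controlled by $\|f\|_{L^\infty_{3+\gamma}}$. For our kernels, \eqref{e.morrey} therefore weakens the condition of \cite{GHS} and removes the requirement that $q$ be large, at the price of a double exponential.

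The second theorem, which is our main result, needs much less integrability in $v$. Given $c_m,r_m,R_m>0$, consider the following condition at a point $x\in\R^3$:
\begin{equation}\label{e.core}
\fin\ge c_m\1_{B_{r_m}(x_m,v_m)}\quad\text{for some }(x_m,v_m)\in B_{R_m}(x,0).
\end{equation}
As in \cite{HST}, the data are called \emph{well-distributed} if \eqref{e.core} holds at every $x$ with the same parameters.

\begin{theorem}\label{t.two}
Let $q>3+\gamma+2s$ and
\begin{equation}\label{e.p}
p\ge1,\qquad\frac3{3+\gamma+2s}<p<\frac3{3+\gamma}.
\end{equation}
There is a finite $P=P(\gamma,s,p,q)$ with the following property. Let $f$ be a solution on $[0,T)$ with $\fin\in L^\infty_q$ and
\begin{equation}\label{e.hyp}
\sup_{x_0\in\R^3}\int_0^T\int_{B_1(x_0)}\|f(t,x,\cdot)\|_{L^p(\R^3)}^P\dd x\dd t\le M_0<\infty .
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{e.core} holds at $x$, then $f(t,x,v)\le K\vv^{-q}$ for all $t<T$ and $v\in\R^3$.
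\item[(b)] If $\fin$ is well-distributed, then $\|f\|_{L^\infty_q([0,T)\times\R^6)}\le K$, and $P$ may be taken independent of $q$.
\end{enumerate}
The constant $K$ depends only on $T$, $\|\fin\|_{L^\infty_q}$, $M_0$, $c_m$, $r_m$, $R_m$, $p$, $q$, $\gamma$, $s$ and $c_b$.
\end{theorem}

When $\gamma+2s>0$ one may take $p=1$, and then \eqref{e.hyp} involves \emph{only the mass density}. By comparison, \cite[Theorem 1.2]{HST} assumes $L^\infty_{t,x}$ bounds on the mass and the energy, on a higher moment if $\gamma+s\ge1/2$, and on a weighted $L^p_v$ norm with $p>3/(3+\gamma+2s)$ if $\gamma+2s\le0$. It was suggested there that the higher moment and the weight should be removable. Theorem~\ref{t.two} confirms this and removes the energy too. (If the mass is bounded, the upper limit in \eqref{e.p} is no restriction, by interpolation.) Part (a) applies on bounded sets of $x$ to every nonzero continuous $\fin$. This includes data of finite total mass, which are never well-distributed.

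Together with the existence theory of \cite{HSTexist}, these estimates give a continuation criterion.

\begin{theorem}\label{t.cont}
Let $f$ be a solution on $[0,T)$ with $0\not\equiv\fin\in L^\infty_q$ for some $q>3+2s$. Assume that
\begin{enumerate}
\item[(i)] $\int_0^T\|f(t)\|_\cM\dd t<\infty$, or
\item[(ii)] $\fin$ is well-distributed, and \eqref{e.hyp} holds with $p$ and $P$ as in Theorem~\ref{t.two}(b).
\end{enumerate}
Then $f$ continues past $T$ in the following sense: as $t\nearrow T$, $f(t)$ converges weak-$*$ to some $f_T\in L^\infty_q$, and Theorem~\ref{t.exist} provides a solution on some interval $[T,T+\eps]$ with data $f_T$.
\end{theorem}

Nonzero continuous periodic data are well-distributed. Thus, for $\gamma+2s>0$, a periodic solution that cannot be continued past $T$ satisfies
\[
\int_0^T\int_{\mathbb T^3}\Big(\int_{\R^3}f\dd v\Big)^P\dd x\dd t=\infty
\]
for a finite $P=P(\gamma,s)$. In particular, the temperature cannot blow up while the density stays bounded.

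\subsection{Proof ideas}

Theorem~\ref{t.one} comes from the inequality $Q(f,f)\lesssim\nu_ff$ at any point where $f$ touches a polynomial barrier from below (Lemma~\ref{l.contact}). The only contribution not directly bounded by $\nu_ff$ is the diffusion caused by much faster particles. We absorb it using the small jumps that the same particles produce.

The proof of Theorem~\ref{t.two} has three steps. First, the excess $h=(f-g)_+$ over a barrier $g\approx\vv^{-q}$ has high moments in $L^1_{x,v}$, locally in $x$, even though $f$ may have none. It follows that the upper ellipticity constants of $Q(f,\cdot)$ lie in $L^n_{t,x}$ with $n$ large.

Second, we need a lower bound on $f$. The barriers of \cite{HSTlower} require bounded coefficients, so we estimate negative powers of $f$ in $L^2$ instead. The unbounded term in this estimate is generated by $h$. Each particle of $h$ also dissipates, and a Nash inequality for a single collision partner (Lemma~\ref{l.nash}) reduces the bad term to a velocity average. An averaging lemma then closes a linear Gr\"onwall inequality.

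Third, a De Giorgi iteration turns these integral bounds into a pointwise one. Its constants grow polynomially in $|v|$, and the moments of $h$ pay for this growth.

\subsection{Comment about the remaining hypotheses}

We do not obtain a criterion in terms of the mass alone when $\gamma+2s\le0$, and the lower limit on $p$ is the same as in \cite{HST}. Heuristically, a bump of width $\rho$ and unit $L^p_v$ norm has collision frequency $\rho^{3+\gamma-3/p}$, while the surrounding gas diffuses it at rate $\rho^{-2s}$. Diffusion dominates as $\rho\to0$ exactly when $p>3/(3+\gamma+2s)$. Our exponent $P$ is large and we have not tried to optimize it. We also do not know whether the bound in Theorem~\ref{t.two}(a) is uniform as $|x|\to\infty$ for general data.

\subsection{Related work}

Nonlinear barrier arguments for \eqref{e.boltzmann} were developed in \cite{S,IMS} and are also the basis of \cite{GHS}. The estimate in \cite{GHS} covers cutoff kernels, hard potentials and the Landau equation, which we do not treat. Other conditional results are \cite{FRW} (pressure and moment bounds), \cite{HJKLP} (cutoff hard potentials), \cite{AGL} (the homogeneous equation), and \cite{SS} (the very soft Landau equation, with no energy bound). For the homogeneous equation and a large class of kernels, blow-up is excluded unconditionally \cite{ISV}.

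Several of our tools adapt known ones. Level-set estimates that exploit the nonlocal good term of $Q$ appear in \cite{OS,IL}, under $L^\infty_{t,x}$ bounds on mass, energy and entropy. Velocity averaging \cite{GLPS} is combined with De Giorgi's method in \cite{GIMV} and, for the Boltzmann equation near equilibrium, in \cite{AMSY}. Our Nash inequality rests on the link between the gain term and the Radon transform \cite{L,W}.

\subsection{Notation}\label{s.notation}

We write $\vv=(1+|v|^2)^{1/2}$ and
\[
\cT=\partial_t+v\cdot\nabla_x,\qquad\kappa=\gamma+2s,\qquad\Lambda_F=F*_v|\cdot|^\kappa,\qquad\overline U=\int_{\R^3}U\dd v .
\]
Constants in $\lesssim$ and $\approx$ may depend on $\gamma,s,c_b$, on the exponents in the statement at hand, and on other quantities where indicated.

A \emph{solution} on $[0,T)$ is a continuous $f\ge0$ on $[0,T)\times\R^6$ that, for $t>0$, is locally in a kinetic H\"older space $C^{2s+\alpha}_\ell$ (see \cite{IS}) and satisfies \eqref{e.boltzmann} pointwise. We use only that $f$ is $C^1$ along characteristics and locally uniformly $C^{2s+\alpha}$ in $v$. We also require that, for each $T'<T$, $f\in L^\infty_{q'}([0,T']\times\R^6)$ for some $q'>3+\kappa$. This last condition is qualitative: no estimate depends on it. It holds for the solutions of \cite{HSTexist} and for all solutions covered by the decay theorems of \cite{HST}.

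\subsection{Organization of the paper}

Section~\ref{s.prelim} collects basic facts about $Q$. Section~\ref{s.decay} proves Theorem~\ref{t.one}, and Section~\ref{s.weak} proves Theorems~\ref{t.two} and~\ref{t.cont}. Four collision estimates used along the way are proved in Section~\ref{s.main}. The appendices contain the averaging lemma and a short-time lower bound.

\section{Preliminaries}\label{s.prelim}

The operator $Q(f,f)$ depends on $b$ only through $b(\cos\theta)+b(-\cos\theta)$. We replace $b$ by this sum times $\cos^j\frac\theta2/(\cos^j\frac\theta2+\sin^j\frac\theta2)$, with $j=3+\gamma+4s$. This leaves $Q(f,f)$ unchanged and gives $b\approx(\sin\frac\theta2)^{-2-2s}(\cos\frac\theta2)^{\kappa+1}$. The Carleman representation and the cancellation lemma \cite{ADVW,S} then read
\begin{gather}
Q(F,u)=\Qs(F,u)+c_0\nu_Fu,\qquad\Qs(F,u)(v)=\mathrm{p.v.}\!\int(u(v')-u(v))K_F(v,v')\dd v',\notag\\
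K_F(v,v+z)=|z|^{-3-2s}\int_{z^\perp}F(v+w)|w|^{\kappa+1}A(|z|/|w|)\dd w,\label{e.K}
\end{gather}
with $c_0\approx1$ and $A\approx1$. The kernel is even in $z$. Since $\int_{\Sp}\int_{\omega^\perp}\Phi\dd w\dd\omega=2\pi\int_{\R^3}\Phi|w|^{-1}\dd w$, we have, for $F\ge0$,
\begin{equation}\label{e.annulus}
\int_{\rho<|z|<2\rho}K_F(v,v+z)\dd z\approx\rho^{-2s}\Lambda_F(v).
\end{equation}
The pre-post-collisional change of variables gives
\begin{align}
\iint K_F(v,v')\Phi(v,v')\dd v'\dd v&=\iiint BF(v_*)\Phi(v',v)\dd\sigma\dd v_*\dd v,\label{e.prepost}\\
\int\varphi\,Q(F,u)\dd v&=\iiint BF(v_*)u(v)(\varphi(v')-\varphi(v))\dd\sigma\dd v_*\dd v.\label{e.weak}
\end{align}

By \emph{truncation} we mean replacing $b$ with $b\1_{\theta>\eps}$. The identities above persist with a smaller $c_0$ and a smaller even kernel, and the gain and loss terms converge separately. If $F\in L^\infty_q$ with $q>3+\kappa$, and $u$ is bounded and locally $C^{2s+\alpha}$, the truncated operators converge boundedly on compact sets as $\eps\to0$. The next two lemmas hold uniformly under truncation. Let
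\[
\Omega(v)=\{v':\br{v'}<\vv/4\}.
\]

\begin{lemma}\label{l.touch}
Let $F,u\ge0$ and $a,\rho>0$. Suppose that $u\le\Psi$ and $\rho^2|D^2\Psi|\le a$ in $B_\rho(v)$, that $u(v)=\Psi(v)$, and that $u\le a$ outside $\Omega(v)$. Then
\[
\Qs(F,u)(v)\le Ca\rho^{-2s}\Lambda_F(v)+\int_{\Omega(v)}u(v')K_F(v,v')\dd v'-\int_{B_\rho(v)}(\Psi-u)(v')K_F(v,v')\dd v'.
\]
\end{lemma}

\begin{proof}
In $B_\rho(v)$, write $u=\Psi-(\Psi-u)$ and expand $\Psi$ to second order; the linear term cancels by evenness. Outside $B_\rho(v)$, discard $-u(v)$. In both regions, sum \eqref{e.annulus} over dyadic annuli.
\end{proof}

\begin{lemma}\label{l.angular}
Suppose that $|\varphi|\le1$ on $\R^3$ and $\rho^j|D^j\varphi|\le1$ on $B_{\rho/2}(v)$ for $j=1,2$. Then, with $\lambda=|v-v_*|/\rho$,
\[
\Big|\int_{\Sp}b\,(\varphi(v')-\varphi(v))\dd\sigma\Big|\lesssim\lambda(1+\lambda)^{2s-1}.
\]
\end{lemma}

\begin{proof}
We have $|v'-v|=|v-v_*|\sin\frac\theta2$, and the mean of $v'-v$ at fixed $\theta$ is $(v_*-v)\sin^2\frac\theta2$. So the mean of $\varphi(v')-\varphi(v)$ is $O((\lambda+\lambda^2)\theta^2)$ whenever $|v'-v|\le\rho/2$. If $\lambda\le1/2$, use this for all $\theta$. Otherwise use it for $\theta\le1/\lambda$, and use $|\varphi|\le1$ for the other angles.
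\end{proof}

From now on $p$ satisfies \eqref{e.p}; if a statement does not mention $p$, any such value will do. Set
\[
\delta=\frac3p-3-\gamma\in(0,2s),\qquad\Xi(v,v_*)=|v-v_*|^\gamma\Big(1+\frac{|v-v_*|}{\vv}\Big)^{2s},
\]
so that $\int F(v_*)\Xi\dd v_*\approx\nu_F+\vv^{-2s}\Lambda_F$. By H\"older's inequality,
\begin{equation}\label{e.holder}
\int_{|w|<\rho}F(v+w)|w|^\kappa\dd w\lesssim\|F\|_{L^p}\rho^{2s-\delta},\qquad
\int_{|w|>\rho}F(v+w)|w|^\gamma\dd w\lesssim\|F\|_{L^p}\rho^{-\delta}.
\end{equation}
For $q>3+\kappa$ we also have
\begin{equation}\label{e.conv}
\int\br{v_*}^{-q}\,\Xi(v,v_*)\dd v_*\lesssim\vv^{-\delta}.
\end{equation}
Indeed, where $\br{v_*}<\vv/2$ we have $|v-v_*|\approx\vv$, and \eqref{e.holder} applies because $qp>3$. Elsewhere $\br{v_*}\gtrsim\vv+|v-v_*|$, and the integral is $O(\vv^{3+\gamma-q})$.

Finally, we record a Kato-type inequality.

\begin{lemma}\label{l.kato}
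Let $0\le F\in L^\infty_q$ with $q>3+\kappa$. Let $u$ be bounded and locally $C^{2s+\alpha}$, with $U=u_+$ supported in $B_L(v_1)$. For $\varphi\ge0$,
\[
\int_{\{U>0\}}\varphi\,\Qs(F,U)\dd v\le C_L\Big(\|F\|_{L^p}+\sup_{B_L(v_1)}\Lambda_F\Big)\|\varphi\|_{C^2(\R^3)}\|U\|_{L^2}.
\]
If $\varphi\equiv1$, the left side is nonpositive.
\end{lemma}

\begin{proof}
After truncation, $\1_{U>0}\Qs(F,U)\le Q(F,U)$ everywhere, and we apply \eqref{e.weak}. The result is zero if $\varphi\equiv1$. In general, Lemma~\ref{l.angular} with $\rho=1$ bounds it by
\[
C\|\varphi\|_{C^2}\int U\big(\Lambda_F+F*(|\cdot|^{\gamma+1}\1_{B_1})\big)\dd v .
\]
By Young's inequality, the convolution has $L^2(B_L(v_1))$ norm at most $C_L\|F\|_{L^p}$. For $p\ge2$ this uses $\gamma+1>-3$. For $p<2$ it uses $-(\gamma+1)<9/2-3/p$, that is, $\delta<5/2$. On $\{U>0\}$ we have $\Qs(F,U)\ge\Qs(F,u)$, which is bounded uniformly in the truncation, so Fatou's lemma removes the truncation.
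\end{proof}

\section{Polynomial decay of solutions}\label{s.decay}

\subsection{Upper bound for $Q$ at a contact point}

Fix $3+\kappa<q_-\le q_+$. A \emph{barrier} is a finite sum $g(v)=\sum a_i\vv^{-q_i}$ with $a_i\ge0$ and $q_i\in[q_-,q_+]$. The following estimate is proved in Section~\ref{s.contact}.

\begin{lemma}\label{l.contact}
There is $C_*=C_*(q_\pm,\gamma,s,c_b)$ such that every barrier $g$ satisfies
\begin{equation}\label{e.far}
K_g(v,v')\le C_*\,g(v)|v-v'|^\gamma\qquad\text{for }v'\in\Omega(v).
\end{equation}
Moreover, if $f$ is locally $C^{2s+\alpha}$, $0\le f\le g$ on $\R^3$ and $f(v)=g(v)$, then
\begin{equation}\label{e.contact}
Q(f,f)(v)\le C_*\,\nu_f(v)f(v).
\end{equation}
\end{lemma}

\subsection{Propagation of weighted $L^\infty$-norms}

\begin{lemma}\label{l.compare}
Let $f\in L^\infty_{q'}([0,T']\times\R^6)$ be a solution, with $q'>q_-$. Let $G(t,v)$ be a barrier whose coefficients are $C^1$ in $t$, and let $\lambda(t)\ge0$ be bounded and measurable. If
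\[
\fin\le G(0)\qquad\text{and}\qquad C_*\nu_fG\le\partial_tG+\lambda G,
\]
then $f(t)\le G(t)\exp\int_0^t\lambda$ for $t\le T'$.
\end{lemma}

\begin{proof}
By \eqref{e.conv}, $\beta=C_*\sup\nu_f$ is finite. For $\eta,\eps>0$ put
\[
\widetilde G=\big(G+\eta e^{\beta t}\vv^{-q_-}\big)e^{\eps\br x},\qquad N(t)=\max\Big\{1,\ \sup_{x,v}f/\widetilde G\Big\}.
\]
The set $\{f\ge\widetilde G\}$ is compact, and on it $|v|\le R_\eta$ with $R_\eta$ independent of $\eps$. Hence $N$ is continuous, and $N(0)=1$. If $N(t)>1$, the supremum is attained at some $(x,v)$. There, \eqref{e.contact} with the barrier $N(t)\widetilde G(t,x,\cdot)$ gives
\[
\cT\log(f/\widetilde G)\le C_*\nu_f-\partial_t\widetilde G/\widetilde G+\eps R_\eta\le\lambda(t)+\eps R_\eta .
\]
Since $N(t-\tau)\ge(f/\widetilde G)(t-\tau,x-\tau v,v)$, the upper left Dini derivative of $\log N$ at $t$ is at most $\lambda(t)+\eps R_\eta$. The same holds trivially if $N(t)=1$. Thus $\log N(t)\le\int_0^t\lambda+\eps R_\eta t$. Let $\eps\to0$ and then $\eta\to0$.
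\end{proof}

\subsection{Proving Theorem~\ref{t.one}}

Write $N_0=\|\fin\|_{L^\infty_q}$ and $N(t)=\|f(t)\|_{L^\infty_q}$. Fix $T'<T$, and apply Lemma~\ref{l.compare} with $G=N_0\vv^{-q}$, $\lambda=C_*\|\nu_f(t)\|_{L^\infty}$, $q_+=q$ and any $q_-\in(3+\kappa,\min\{q,q'\})$. This shows that $f\in L^\infty_q([0,T']\times\R^6)$. A second application, with $q'=q$ and $q_-=(q+3+\kappa)/2$, gives \eqref{e.one} with a constant independent of $q'$.

Next, $\nu_f(v)\lesssim\sum_{j\in\mathbb Z}2^{j\gamma}\int_{B_{2^j}(v)}f$. Each term is at most $\|f\|_\cM$. It is also $O(N2^{-c|j|})$ for some $c>0$, since $0<3+\gamma<\min\{3,q\}$. Summing gives $\nu_f\lesssim1+\|f\|_\cM\log(e+N)$. Inserting this in \eqref{e.one} and applying Gr\"onwall's lemma to $\log(e+N)$ proves \eqref{e.morrey}. \qed

\medskip
Since $\nu_f\lesssim N$, \eqref{e.one} also gives $N(t)\le N_0/(1-CN_0t)$ for small $t$. So there is $t_0\in(0,T/4]$, depending only on $N_0,T,q,\gamma,s,c_b$, such that
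\begin{equation}\label{e.short}
\|f(t)\|_{L^\infty_q}\le2N_0\qquad\text{for }t\le2t_0 .
\end{equation}

\section{Decay estimates in terms of one unweighted norm: Theorem~\ref{t.two}}\label{s.weak}

Until Section~\ref{s.cont}, $f$ is as in Theorem~\ref{t.two}(a), with \eqref{e.core} holding at $x=0$. Multiplicative constants may depend on everything that $K$ depends on. We will ask finitely many times that $P$ be large, in terms of $\gamma,s,p,q$ only. Define
\[
g=N_0(2+t)\vv^{-q},\qquad h=(f-g)_+,\qquad m(t,x)=1+\|f\|_{L^p_v},\qquad\mu_k(t,x)=\int h\vv^k\dd v .
\]

\subsection{Moments of the excess}

We first check that, on each $[0,T']$ with $T'<T$, $h$ vanishes for large $|v|$, uniformly in $x$. By Theorem~\ref{t.one} and \eqref{e.conv}, $\nu_f\le C_{T'}\vv^{-\delta}$ there. So for $\beta$ large, Lemma~\ref{l.compare} applies with $\lambda=0$ and $G=N_0\vv^{-q}+e^{\beta t}\vv^{-q-\delta}$. Finally, $G\le g$ for large $|v|$.

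The next lemma is a Povzner-type inequality for $h$. It is proved in Section~\ref{s.povzner}.

\begin{lemma}\label{l.povzner}
Let $k\ge2$, $x_0\in\R^3$ and $W=\vv^{k+4}(\vv^2+|x-x_0|^2)^{-2}$. At each $(t,x)$ with $t>0$,
\[
\int_{\{h>0\}}Q(f,f)\,W\dd v\le C_k\,m\int_{\{h>0\}}f\,W\vv^{-\delta}\dd v .
\]
\end{lemma}

\begin{proposition}\label{p.moments}
Let $k\ge2$. If $P\ge2+(k+7)/\delta$, then
\begin{equation}\label{e.moments}
\sup_{t<T,\ x_0\in\R^3}\int_{B_1(x_0)}\mu_k(t,x)\dd x\lesssim1 .
\end{equation}
For each $n<\infty$, if $P$ is large in terms of $k,n,\delta$, then $\sup_{x_0}\|\mu_k\|_{L^n((0,T)\times B_1(x_0))}\lesssim1$.
\end{proposition}

\begin{proof}
We have $\cT h=\1_{h>0}(Q(f,f)-\partial_tg)$, $\partial_tg\ge g/(2+T)$ and $|v\cdot\nabla_xW|\le2W$. By Lemma~\ref{l.povzner},
\[
\int\cT(hW)\dd v\le2\int hW\dd v+\int_{\{h>0\}}\Big(C_km\vv^{-\delta}f-\frac g{2+T}\Big)W\dd v .
\]
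Let $L=(C_k(2+T)m)^{1/\delta}$. Where $\vv\ge L$, the bracket is at most $h$. Where $\vv<L$, we use $W\le L^{k+4}\br{x-x_0}^{-4}$ and $\int_{B_L}f\lesssim mL^3$. Thus
\[
\int\cT(hW)\dd v\le3\int hW\dd v+Cm^{2+(k+7)/\delta}\br{x-x_0}^{-4}.
\]
On $[0,T']$, $h$ is bounded and has bounded support in $v$, so we may integrate in $x$, using a cutoff and removing it. As $h(0)=0$ and $W\ge\vv^k/4$ for $x\in B_1(x_0)$, Gr\"onwall's lemma and \eqref{e.hyp} give \eqref{e.moments}.

For any $L\ge1$ and $j>0$ we have $\mu_k\lesssim mL^{k+3}+L^{-j}\mu_{k+j}$. Choosing $L^j=1+\mu_{k+j}$ and $j=2n(k+3)$ gives $\mu_k^n\lesssim m^n(1+\mu_{k+j})^{1/2}$. Now use Cauchy--Schwarz and \eqref{e.moments} for $k+j$.
\end{proof}

Below, $\Theta(t,x)$ denotes a function of the form $C(m+\mu_k)^k$, with $k$ depending only on $\gamma,s,p$. It may change from line to line. By Proposition~\ref{p.moments}, any given $L^n_{t,x}$ norm of $\Theta$ on a bounded set, $n<\infty$, is under control once $P$ is large.

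We can now bound the coefficient $\Lambda_f\le\Lambda_g+\Lambda_h$. For $\Lambda_g$ use \eqref{e.conv}. Split $\Lambda_h$ at $|w|=\rho:=m^{-1/(2s-\delta)}$. The inner part is $O(1)$ by \eqref{e.holder}, and in the outer part $|w|^\kappa\lesssim\rho^{-3}\vv^2\br{v+w}^2$. Hence
\begin{equation}\label{e.Lambda}
\Lambda_f\lesssim\vv^2\big(1+m^{3/(2s-\delta)}\mu_2\big)\le\vv^2\Theta .
\end{equation}

\subsection{Lower bounds}

We use four lemmas. The first provides a compactly supported function that is nearly a subsolution.

\begin{lemma}\label{l.sub}
Given $a>0$ and $(t_1,x_1,v_1)$, let $\psi=d_+^2$, where
\[
d=a^2\Big(1-\frac{t-t_1}{2T}\Big)-|v-v_1|^2-|x-x_1-(t-t_1)v|^2 .
\]
Then $\cT\psi-\Qs(f,\psi)\le C_{a,T}\,\Lambda_f^{1/(1-s)}\psi$ for $0\le t_1\le t<T$.
\end{lemma}

\begin{proof}
This is clear where $d\le0$. Where $d>0$, convexity of $y\mapsto y_+^2$ gives
\[
\tfrac12\big(\psi(v+z)+\psi(v-z)\big)-\psi(v)\ge\big(d-(1+T^2)|z|^2\big)_+^2-d^2\ge-C\min\{d|z|^2,d^2\}.
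\]
By \eqref{e.annulus}, $\Qs(f,\psi)\ge-C\Lambda_fd^{2-s}$. Also $\cT\psi=-a^2d/T$. Finally, Young's inequality gives $C\Lambda_fd^{-s}-a^2/(Td)\lesssim\Lambda_f^{1/(1-s)}$.
\end{proof}

The second is essentially contained in \cite[Theorem 1.2]{HSTlower}. That theorem assumes a bounded mass density, so we give a proof in Appendix~\ref{s.lower}.

\begin{lemma}\label{l.start}
For every $a>0$, $f(t_0,\cdot,\cdot)\gtrsim1$ on $B_a\subset\R^6$, with a constant that also depends on $a$.
\end{lemma}

The third concerns dissipation. For $U\in C_c^{2s+\alpha}(\R^3)$, integrate the identity $2U\Qs(F,U)=\Qs(F,U^2)-\int(U(v')-U(v))^2K_F\dd v'$. Using \eqref{e.prepost} and $\int Q(F,U^2)\dd v=0$, we get
\begin{equation}\label{e.diss}
-2\int U\Qs(F,U)\dd v=\int F(v_*)\cD_{v_*}(U)\dd v_*,
\end{equation}
where
\[
\cD_{v_*}(U)=\iint B\,(U(v')-U(v))^2\dd\sigma\dd v+c_0\int|v-v_*|^\gamma U^2\dd v .
\]

\begin{lemma}\label{l.nash}
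There is $j=j(\gamma,s)$ such that, for all $L,R\ge1$, $v_*\in\R^3$ and $0\le U\in L^2$ supported in $B_R(v_*)$,
\[
L\|U\|_{L^2}^2\le\cD_{v_*}(U)+C(LR)^j\|U\|_{L^1}^2 .
\]
\end{lemma}

The fourth is an averaging lemma for subsolutions. Fix $r=400/199>2$, with conjugate exponent $r'=400/201$.

\begin{lemma}\label{l.average}
Let $U\ge0$ be continuous on $[t_1,t_2]\times\R^6$, where $t_2-t_1\le T$. Assume that $U$ is Lipschitz along characteristics and supported in $\{|x|,|v|\le L\}$. Suppose that $J\ge0$ and, for a.e.\ $(t,x)$,
\[
\int\varphi\,\cT U\dd v\le J(t,x)\|\varphi\|_{C^2}\qquad\text{for all }0\le\varphi\in C^2_c(\R^3).
\]
Then $\|\overline U\|_{L^r_{t,x}}\le C_{L,T}\big(\|U(t_1)\|_{L^\infty}+\|U\|_{L^2_{t,x,v}}+\|J\|_{L^{r'}_{t,x}}\big)$.
\end{lemma}

Lemmas~\ref{l.nash} and~\ref{l.average} are proved in Section~\ref{s.nash} and Appendix~\ref{s.average}. Now define
\[
Z(t,x)=1+\int_{B_1}\frac{\dd v}{f(t,x,v)} .
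\]

\begin{proposition}\label{p.lower}
If $P$ is large in terms of $\gamma,s,p$, then for every $n\ge1$,
\[
\sup_{t_0\le t<T}\int_{B_1}Z(t,x)^{2n}\dd x\le C_n .
\]
\end{proposition}

\begin{proof}
Take $\psi$ from Lemma~\ref{l.sub} with $(t_1,x_1,v_1)=(t_0,0,0)$ and $a^2=4+2(1+T)^2$. Then $\psi\ge1$ for $|x|,|v|\le1$. For $\eta>0$, let
\[
U=\psi^{n+1}(f+\eta)^{-n}.
\]
This function has bounded support, and $U(t_0)\lesssim1$ by Lemma~\ref{l.start}. All constants below are independent of $\eta$.

The map $(y_1,y_2)\mapsto y_1^{n+1}y_2^{-n}$ is convex, increasing in $y_1$ and decreasing in $y_2$. Also $\cT f\ge\Qs(f,f+\eta)$. Hence Lemma~\ref{l.sub} and the first inequality in \eqref{e.Lambda} give
\begin{equation}\label{e.U}
\cT U\le\Qs(f,U)+C\Lambda_f^{1/(1-s)}U\le\Qs(f,U)+(C+\Theta\mu_2)U .
\end{equation}
Let $X(t)=\|U(t)\|^2_{L^2(\R^6)}$. Since $\cT U=0$ where $U=0$, Lemma~\ref{l.kato} and \eqref{e.U} show that Lemma~\ref{l.average} applies with $J=\Theta\|U\|_{L^2_v}$. As $1/r'=1/2+1/400$, the $L^{400}$ bound on $\Theta$ yields
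\begin{equation}\label{e.Ubar}
\|\overline U\|^2_{L^r((t_0,t)\times\R^3)}\lesssim1+\int_{t_0}^tX .
\end{equation}

Next, at fixed $(t,x)$, apply Lemma~\ref{l.nash} with $L=2\Theta\br{v_*}^2$ and $R=a+\br{v_*}$, where $\Theta$ is the function in \eqref{e.U}. Integrating against $h(v_*)$ and using $h\le f$ and \eqref{e.diss}, we find
\[
2\Theta\mu_2\|U\|_{L^2_v}^2\le-2\int U\Qs(f,U)\dd v+\Theta'\,\overline U^{\,2},
\]
with $\Theta'$ of the same form as $\Theta$. Multiply \eqref{e.U} by $2U$ and integrate. Since $2/r+1/200=1$, the last inequality and \eqref{e.Ubar} give
\[
X(t)\le X(t_0)+C\int_{t_0}^tX+\|\Theta'\|_{L^{200}}\|\overline U\|_{L^r((t_0,t)\times\R^3)}^2\lesssim1+\int_{t_0}^tX .
\]
So $X\lesssim1$ by Gr\"onwall's lemma. Letting $\eta\to0$ bounds $\iint_{B_1\times B_1}f^{-2n}$, and H\"older's inequality finishes the proof. Note that $n$ affected only multiplicative constants.
\end{proof}

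The function $Z$ controls the ellipticity from below, through a version of the cone of nondegeneracy of \cite{S}. The proof is in Section~\ref{s.cone}.

\begin{lemma}\label{l.cone}
If $D\subset\R^3$ has measure at most $e$, where $e>0$, then
\[
\int_{B_{1/2}(v)\setminus D}K_f(v,v')\dd v'\ge cZ^{-1}\vv^{-4}e^{-2s/3}-C\Lambda_f(v).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{t.two}}

Let $n\ge2$ be a number depending only on $\gamma,s,p$, to be fixed in Step 3. Put $\omega(x)=(1-|x|^2)_+$. For $T'<T$, the quantity
\[
H=\sup_{[0,T']\times\R^6}\omega(x)^n\vv^qf
\]
is finite by Theorem~\ref{t.one}. Part (a) follows if we bound $H$ independently of $T'$. We may assume $H\ge4N_0(2+T)$.

Pick a point $z_1=(t_1,x_1,v_1)$ at which $\omega^n\vv^qf>\frac78H$. By \eqref{e.short}, $t_1>2t_0$. Set
\[
V=\frac{\br{v_1}}{\omega(x_1)},\qquad\ell=\frac{c_1}V,\qquad G(v)=\frac98H\omega(x_1)^{-n}\vv^{-q},\qquad G_1=G(v_1),
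\]
where $0<c_1\le\min\{t_0,1/8\}$ is fixed so that $(1-4c_1)^{-n}\le9/8$. On the cylinder
\[
\cC=\{(t,x):t_1-\ell\le t\le t_1,\ |x-x_1-(t-t_1)v_1|\le\ell\}
\]
we have $|x-x_1|\le2c_1\omega(x_1)$, hence $\omega(x)\ge(1-4c_1)\omega(x_1)$. Therefore $\cC\subset[t_0,T)\times B_1$ and
\begin{equation}\label{e.setup}
f\le G\ \text{ on }\cC\times\R^3,\qquad g\le G/4,\qquad f(z_1)>\tfrac34G_1 .
\end{equation}

Fix a smooth $\phi_0:\R^7\to[0,1]$ that vanishes at the origin and equals $1$ outside the unit ball. For $\lambda\in[\frac12,\frac34]$ define, on $\cC\times\R^3$,
\[
\phi=\phi_0\Big(\frac{t-t_1}\ell,\frac{x-x_1-(t-t_1)v_1}\ell,v-v_1\Big),\qquad\Psi_\lambda=(\lambda+\phi)G,\qquad U_\lambda=\frac{(f-\Psi_\lambda)_+}{G_1}.
\]
Then $|\cT\phi|\lesssim V$ and $U_\lambda\lesssim1$. The function $U_\lambda$ vanishes for $|v-v_1|\ge1$ and near the bottom and the side of $\cC$; we extend it by zero in $x$. Let
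\[
e_\lambda(t,x)=|\{v:U_\lambda>0\}|\lesssim1,\qquad Y(\lambda)=\iint_\cC e_\lambda\dd x\dd t .
\]
In this proof $\Sigma$ denotes a function of the form $(VZ)^C\Theta$. All \emph{exponents} denoted $C$ depend only on $\gamma,s,p$, and in particular not on $n$. By Propositions~\ref{p.moments} and~\ref{p.lower}, each of the finitely many Lebesgue norms of $\Sigma$ on $\cC$ used below is $\lesssim V^C$.

\medskip\noindent\textbf{Step 1: the inequality for $U_\lambda$.}
At a point where $U_\lambda>0$, write $f=G_1U_\lambda+\min\{f,\Psi_\lambda\}$. Apply Lemma~\ref{l.touch} to the second summand, with $\rho=1/2$ and $a=CG_1$. By \eqref{e.setup} and \eqref{e.far}, the integral over $\Omega(v)$ is $\lesssim G_1\nu_f$. With \eqref{e.Lambda}, this gives
\[
\cT U_\lambda\le\Qs(f,U_\lambda)+\Sigma+C\nu_f-\cR_\lambda,\qquad\cR_\lambda:=\frac1{G_1}\int_{B_{1/2}(v)}(\Psi_\lambda-f)_+(v')K_f(v,v')\dd v' .
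\]
By \eqref{e.holder}, $\nu_f\lesssim G_1\rho^{3+\gamma}+m\rho^{-\delta}$ for $\rho\le1$. Taking $\rho=\min\{1,G_1^{-p/3}\}$ gives
\[
\nu_f\lesssim m\big(1+G_1^{\delta p/3}\big).
\]
The set $D=\{v'\in B_2(v_1):f>G/4\}$ has measure $\lesssim(m/G_1)^p$, and $\Psi_\lambda-f\gtrsim G_1$ on $B_2(v_1)\setminus D$. So Lemma~\ref{l.cone} gives
\[
\cR_\lambda\ge\Sigma^{-1}G_1^{2sp/3}-\Sigma .
\]
Since $\delta<2s$, Young's inequality yields $C\nu_f\le\frac12\cR_\lambda+\Sigma$. Hence
\begin{equation}\label{e.level}
\cT U_\lambda\le\Qs(f,U_\lambda)+\Sigma-\tfrac12\cR_\lambda\qquad\text{on }\{U_\lambda>0\},
\end{equation}
with constants independent of $H$.

\medskip\noindent\textbf{Step 2: two estimates between levels.}
Let $\frac12\le\lambda<\lambda+\eta\le\frac34$. By \eqref{e.level} and Lemma~\ref{l.kato}, Lemma~\ref{l.average} applies to $U_\lambda$, in the Galilean frame centered at $z_1$, with $J=\Sigma e_\lambda^{1/2}$. Since $\eta\,e_{\lambda+\eta}\lesssim\overline{U_\lambda}$, we obtain
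\begin{equation}\label{e.A}
\|e_{\lambda+\eta}\|_{L^r}\lesssim\eta^{-1}V^CY(\lambda)^{1/2}.
\end{equation}

For the second estimate, note that $\Psi_{\lambda+\eta}-f\ge\eta G$ outside $\{U_\lambda>0\}$. Lemma~\ref{l.cone} then gives $\cR_{\lambda+\eta}\ge\eta\Sigma^{-1}e_\lambda^{-2s/3}-\Sigma$ on $\{U_{\lambda+\eta}>0\}$. Integrate \eqref{e.level} at level $\lambda+\eta$ in all variables, using Lemma~\ref{l.kato} with $\varphi\equiv1$. For a suitable $\Sigma\ge1$, which we now fix,
\[
0\le\iint_{\{e_{\lambda+\eta}>0\}}e_{\lambda+\eta}\big(\Sigma-\eta\Sigma^{-1}e_\lambda^{-2s/3}\big)\dd x\dd t .
\]
Outside the set $S=\{e_\lambda^{2s/3}\ge\eta/(2\Sigma^2)\}$ the bracket is at most $-1$. Therefore $Y(\lambda+\eta)\lesssim\iint_S\Sigma$. Let $\vartheta=1/400$, so that $2+2\vartheta<r$. On $S$ we have $1\lesssim(\Sigma/\eta)^Ce_\lambda^{2+2\vartheta}$, and H\"older's inequality gives
\begin{equation}\label{e.B}
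Y(\lambda+\eta)\lesssim(V/\eta)^C\|e_\lambda\|_{L^r}^{2+2\vartheta}.
\end{equation}

\medskip\noindent\textbf{Step 3: iteration.}
Combining \eqref{e.A} and \eqref{e.B}, the numbers $Y_j=Y(\frac34-2^{-j-2})$ satisfy
\[
Y_{j+1}\le C_2(2^jV)^{C_1}Y_j^{1+\vartheta},
\]
where $C_1\ge1$ depends only on $\gamma,s,p$. Set $n=C_1/\vartheta$ and $c_2=(2^nC_2)^{-1/\vartheta}$. If $Y_0\le c_2V^{-n}$, induction gives $Y_j\le2^{-nj}Y_0$. Then $U_{3/4}\equiv0$ by continuity, which contradicts \eqref{e.setup}. Hence $Y_0>c_2V^{-n}$.

On the other hand, $h\ge G/4\gtrsim G_1$ on $\{U_{1/2}>0\}$. So \eqref{e.moments} with $k=n+q$ gives
\[
Y_0\lesssim G_1^{-1}\br{v_1}^{-n-q}\le H^{-1}V^{-n}.
\]
Thus $H\lesssim1$, which proves (a).

The exponent $q$ affected $P$ only through the choice $k=n+q$, so a single $P=P(\gamma,s,p)$ serves for all $q\le6$. For (b), apply (a) at every $x$ with $\min\{q,6\}$ in place of $q$. Then $\nu_f$ is bounded, by \eqref{e.conv}, and Theorem~\ref{t.one} gives the bound in $L^\infty_q$. \qed

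\subsection{Proof of Theorem~\ref{t.cont}}\label{s.cont}

We use the following existence result.

\begin{theorem}[{\cite[Theorem 1.1]{HSTexist}}]\label{t.exist}
Let $q>3+2s$, and let $0\le f_0\in L^\infty_q(\R^6)$ be bounded below by a positive constant on some ball. There are $\eps>0$, depending on $q$, $\|f_0\|_{L^\infty_q}$ and the kernel, and a nonnegative function in $L^\infty_q([0,\eps]\times\R^6)$ with the following properties. For $t>0$ it is locally $C_\ell^{2s+\alpha}$ and solves the Boltzmann equation pointwise, and it attains the data $f_0$ in the weak sense.
\end{theorem}

Under (i) or (ii), Theorem~\ref{t.one} or~\ref{t.two} bounds $f$ in $L^\infty_q([0,T)\times\R^6)$. Since $q>3+2s$, \eqref{e.conv} shows that
\[
\iint f(v)f(v_*)|v-v_*|^\gamma(1+|v-v_*|)^{2s}\dd v_*\dd v
\]
is bounded. By \eqref{e.weak} and Lemma~\ref{l.angular}, $t\mapsto\iint f(t)\varphi$ is then Lipschitz for each $\varphi\in C_c^\infty(\R^6)$. So the weak-$*$ limit $f_T\in L^\infty_q$ exists. The continuous function $\fin$ has a positive lower bound on some ball. By property (P) in Appendix~\ref{s.lower}, so does $f(t)$, with a ball and a bound independent of $t$ near $T$. This passes to $f_T$, and Theorem~\ref{t.exist} applies. \qed

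\section{The main estimates on the collision operator}\label{s.main}

\subsection{Proof of Lemma~\ref{l.contact}}\label{s.contact}

Let $R=\vv$. Every barrier satisfies
\begin{equation}\label{e.barrier}
g(y)+R^2|D^2g(y)|\lesssim(R/\br y)^{q_-}g(v)\qquad\text{for }y\notin\Omega(v).
\end{equation}

As in \cite{IMS,HST}, the reason for \eqref{e.far} is that the plane in \eqref{e.K} stays far from the origin. Let $v'\in\Omega(v)$. Then $|v'|\le|v|/4$ and $|v-v'|\approx R$. If $w\perp v-v'$, then $|v\cdot w|=|v'\cdot w|\le|v||w|/4$, so $\br{v+w}^2\ge\frac34(R^2+|w|^2)$. Therefore
\[
K_g(v,v')\lesssim R^{-3-2s}g(v)\int_{\R^2}\Big(1+\frac{|w|}R\Big)^{-q_-}|w|^{\kappa+1}\dd w\lesssim R^\gamma g(v),
\]
because $0<3+\kappa<q_-$. This is \eqref{e.far}.

For \eqref{e.contact}, let $F=f\1_{\R^3\setminus B_{2R}(v)}$, so that $R^{-2s}\Lambda_{f-F}(v)\lesssim\nu_f(v)$. By \eqref{e.far}, $\int_{\Omega(v)}fK_f\dd v'\lesssim g(v)\nu_f(v)$. Lemma~\ref{l.touch} with $\Psi=g$ and $\rho=R/2$, together with $K_f\ge K_F$, gives
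\begin{equation}\label{e.three}
Q(f,f)(v)\le Cg(v)\nu_f(v)+Cg(v)R^{-2s}\Lambda_F(v)-\int_{A_\eps}(g-f)(v')K_F(v,v')\dd v',
\end{equation}
where $A_\eps=\{\eps R<|v'-v|<2\eps R\}$, $0<\eps\le1/4$, and $C$ does not depend on $\eps$. By \eqref{e.annulus},
\[
\int_{A_\eps}g(v')K_F(v,v')\dd v'\ge c\,\eps^{-2s}g(v)R^{-2s}\Lambda_F(v).
\]
Fix $\eps$ so small that this absorbs the second term of \eqref{e.three}. For $v'\in A_\eps$, the bound $F\le g$ and \eqref{e.barrier} give
\[
K_F(v,v')\lesssim(\eps R)^{-3-2s}g(v)\int_{\{w\in\R^2:|w|\ge2R\}}(R/|w|)^{q_-}|w|^{\kappa+1}\dd w\le C_\eps\,g(v)|v-v'|^\gamma .
\]
Hence $\int_{A_\eps}fK_F\dd v'\le C_\eps g(v)\nu_f(v)$, and \eqref{e.contact} follows. \qed

\subsection{Proof of Lemma~\ref{l.povzner}}\label{s.povzner}

Fix $(t,x)$, and write $E=\{v:h>0\}$, $R=\vv$ and $f_1=\min\{f,g\}=f-h$. Uniformly in $x-x_0$,
\begin{equation}\label{e.W}
|D^jW(v)|\lesssim R^{-j}W(v)\quad(j=1,2),\qquad W(y)\lesssim\frac{\br y^2}{R^2}W(v)\quad\text{if }\br y\le4R .
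\end{equation}
The second bound holds because $W/R^2$ increases with $R$ and $W/R^{k+4}$ decreases. Since $E$ is bounded, it suffices to prove the lemma for truncated kernels, with uniform constants. We split
\[
Q(f,f)=Q(f,f_1)+Q(f_1,h)+Q(h,h).
\]
Terms that are $\lesssim mR^{-\delta}g$ pointwise on $E$ are acceptable. So are terms whose integral against $W$ is $\lesssim mI$, where $I=\int hWR^{-\delta}\dd v$.

\medskip\noindent\textbf{The term $Q(f,f_1)$.}
For $v\in E$, Lemma~\ref{l.touch} with $\Psi=g$ and $\rho=R/2$ gives
\[
Q(f,f_1)(v)\lesssim g(v)\int(g+h)(v_*)\,\Xi(v,v_*)\dd v_*+\int_{\Omega(v)}g(v')(K_g+K_h)(v,v')\dd v' .
\]
The two terms without $h$ are $\lesssim R^{-\delta}g$, by \eqref{e.conv} and \eqref{e.far}. In the first integral, the part of $h$ with $\br{v_*}<R/2$ has $|v-v_*|\approx R$, so it contributes $\lesssim mR^{-\delta}g$ by \eqref{e.holder}. If $\br{v_*}\ge R/2$, then $\Xi\lesssim|v-v_*|^\gamma(\br{v_*}/R)^{2s}$, and \eqref{e.W} gives $W(v)\Xi\lesssim W(v_*)|v-v_*|^\gamma$. After integration against $W$, this part is $\lesssim\int hW\nu_g\lesssim I$.

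By \eqref{e.prepost}, the integral of the $K_h$ term against $W$ is at most
\[
\iiint B\,h(v_*)g(v)W(v')\1_{\br{v'}>4\vv}\dd\sigma\dd v_*\dd v .
\]
On this region, $|v'|^2\le|v|^2+|v_*|^2$ forces $4\vv<\br{v'}\le2\br{v_*}$. Hence $\frac34\br{v'}\le|v'-v|\le\theta\br{v_*}$, and $W(v')\lesssim\theta^2W(v_*)$ by \eqref{e.W}. As $\int\theta^2b\dd\sigma<\infty$, this term is also $\lesssim\int hW\nu_g\lesssim I$.

\medskip\noindent\textbf{The term $Q(f_1,h)$.}
Since $f_1$ need not have $k$ moments, we first remove the jumps that start in $\Omega(v)$. By \eqref{e.far} and \eqref{e.holder},
\[
\Gamma(v):=\int_{\Omega(v)}h(v')K_{f_1}(v,v')\dd v'\lesssim mR^{-\delta}g(v),
\]
which is acceptable. Outside $E$ we have $Q(f_1,h)-\Gamma\ge0$. So \eqref{e.prepost} and \eqref{e.weak} give
\[
\int_E(Q(f_1,h)-\Gamma)W\dd v\le\iiint Bf_1(v_*)h(v)\big[W(v')\1_{\br{v'}\le4R}-W(v)\big]\dd\sigma\dd v_*\dd v .
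\]
Apply Lemma~\ref{l.angular} with $\rho=R$ to a multiple of $W\1_{\br\cdot\le4R}$. By \eqref{e.W}, the $\sigma$-integral of $B[\cdots]$ is $\lesssim W(v)\Xi(v,v_*)$. By \eqref{e.conv}, the whole expression is $\lesssim I$.

\medskip\noindent\textbf{The term $Q(h,h)$.}
This is nonnegative outside $E$. Symmetrizing \eqref{e.weak},
\[
\int_EQ(h,h)W\dd v\le\iiint_{|v_*|\le|v|}Bh(v)h(v_*)\big[W(v')+W(v_*')-W(v)-W(v_*)\big]\dd\sigma\dd v_*\dd v .
\]
All four velocities lie in the ball $\{\br\cdot\le2R\}$, where $|D^2W|\lesssim R^{-2}W(v)$. Since $v_*'-v_*=v-v'$, the linear part of the bracket is $(\nabla W(v)-\nabla W(v_*))\cdot(v'-v)$. As in Lemma~\ref{l.angular}, the mean of the bracket at fixed $\theta$ is therefore $\lesssim\theta^2|v-v_*|^2R^{-2}W(v)$. Finally, by \eqref{e.holder},
\[
R^{-2}\int_{|w|\le2R}h(v+w)|w|^{\gamma+2}\dd w\lesssim mR^{-\delta},
\]
so this term is $\lesssim mI$. \qed

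\subsection{Proof of Lemma~\ref{l.nash}}\label{s.nash}

Translate so that $v_*=0$, and let $\eps\in(0,1)$. The second term of $\cD_0$ gives $\int_{|v|<\eps}U^2\lesssim\eps^{|\gamma|}\cD_0(U)$. On the set $\{\eps\le|v|\le R,\ \theta\le\eps\}$ we have $B\gtrsim R^{-3}\eps^{-2-2s}$. Integrating $U(v)^2\le(U(v')-U(v))^2+2U(v)U(v')$ over this set gives
\[
\eps^2\int_{|v|\ge\eps}U^2\lesssim\eps^{2+2s}R^3\cD_0(U)+I,\qquad I=\iint_{|v'|\ge\eps/2}U(v)U(v')\dd\sigma\dd v .
\]
The point $y=v'$ ranges over the sphere $|y|^2=y\cdot v$, and
\[
\int_{\Sp}\Phi(v')\dd\sigma=\frac4{|v|}\int_{\R^3}\Phi(y)\,\delta_0(|y|^2-y\cdot v)\dd y,
\]
with $\delta_0$ the Dirac mass. For fixed $y$, the variable $v$ ranges over a plane on which $|v|\ge|y|$. In terms of the Radon transform $\widetilde U(\omega,\rho)=\int_{v\cdot\omega=\rho}U$, we get
\[
I\le4\int_{|y|\ge\eps/2}U(y)\,|y|^{-2}\,\widetilde U\big(y/|y|,|y|\big)\dd y\lesssim\eps^{-1}\|U\|_{L^2}\|\widetilde U\|_{L^2(\Sp\times\R)} .
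\]
By Plancherel's theorem in $\rho$,
\[
\|\widetilde U\|_{L^2}^2\approx\int|\widehat U(\xi)|^2|\xi|^{-2}\dd\xi\lesssim\inf_{\lambda>0}\big(\lambda\|U\|_{L^1}^2+\lambda^{-2}\|U\|_{L^2}^2\big)\lesssim\|U\|_{L^1}^{4/3}\|U\|_{L^2}^{2/3}.
\]
Thus $\eps^{-2}I\lesssim\eps^{-3}\|U\|_{L^2}^{4/3}\|U\|_{L^1}^{2/3}$, and Young's inequality yields
\[
\|U\|_{L^2}^2\lesssim\big(\eps^{|\gamma|}+\eps^{2s}R^3\big)\cD_0(U)+\eps^{-9}\|U\|_{L^1}^2 .
\]
Take $\eps=c(LR^3)^{-1/\min\{|\gamma|,2s\}}$ with $c$ small. \qed

\subsection{Proof of Lemma~\ref{l.cone}}\label{s.cone}

We may assume $Z<\infty$. Let $R=\vv$ and $S=\{y\in B_1:f(y)\ge1/Z\}$. By Chebyshev's inequality $|B_1\setminus S|\le1$, so $|S|\ge3$. The function $a(\omega)=\int_{\omega^\perp}\1_S(v+w)|w|^{\kappa+1}\dd w$ satisfies
\[
a\lesssim R^{\kappa+1},\qquad\int_{\Sp}a\dd\omega=2\pi\int_S|y-v|^\kappa\dd y\gtrsim R^\kappa .
\]
So $a\gtrsim R^\kappa$ on a set of directions of measure $\gtrsim1/R$. Consider the cone with vertex $v$ over these directions, cut off at radius $\rho=C(Re)^{1/3}$. For $C$ large its volume is at least $2e$, and on it $K_f\gtrsim Z^{-1}R^\kappa\rho^{-3-2s}$. Hence
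\[
\int_{\R^3\setminus D}K_f(v,v')\dd v'\gtrsim Z^{-1}R^{\kappa-1-2s/3}e^{-2s/3}\ge Z^{-1}R^{-4}e^{-2s/3}.
\]
By \eqref{e.annulus}, the region outside $B_{1/2}(v)$ contributes at most $C\Lambda_f(v)$. \qed

\appendix

\section{Velocity averaging for subsolutions}\label{s.average}

\begin{proof}[Proof of Lemma~\ref{l.average}]
Take $t_1=0$, and extend $U$ and $J$ by zero in time. Let $a=11/10$, and let $0\le\chi\in C_c^\infty(B_1)$ have integral one. Put $\chi_\tau(y)=\tau^{-3a}\chi(y/\tau^a)$. Then $\partial_\tau\chi_\tau=\tau^{-1}\zeta_\tau$, where $\zeta=-a\operatorname{div}(y\chi)$ has integral zero and $\zeta_\tau$ is scaled in the same way. For fixed $(t,x)$ and $0<\tau\le t$, let
\[
E(\tau)=\iint U(t-\tau,x-\tau v-y,v)\chi_\tau(y)\dd y\dd v .
\]
Then $E(0+)=\overline U(t,x)$, $E(t)\lesssim\|U(0)\|_{L^\infty}$, and
\[
-E'(\tau)=\iint(\cT U)(t-\tau,x-y,v)\chi_\tau(y-\tau v)\dd v\dd y-\frac1\tau\iint U(t-\tau,x-\tau v-y,v)\zeta_\tau(y)\dd y\dd v .
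\]
In the first term, only $|y|\le C\tau$ contributes, and $v\mapsto\chi_\tau(y-\tau v)$ has $C^2$ norm $\lesssim\tau^{2-5a}=\tau^{-7/2}$. Integrating in $\tau$ gives
\[
\overline U\lesssim\|U(0)\|_{L^\infty}+k*_{t,x}J+\sum_{j\ge0}|S_jU|,
\]
where $k(\tau,y)=\tau^{-7/2}\1_{\{|y|\le C\tau,\ 0<\tau<T\}}$ and, with $I_j=(2^{-j-1}T,2^{-j}T)$,
\[
S_jU(t,x)=\int_{I_j}\int_{|v|\le L}\int_{\R^3}U(t-\tau,x-\tau v-y,v)\,\zeta_\tau(y)\dd y\dd v\,\frac{\mathrm d\tau}\tau .
\]
Since $k\in L^{200/199}$, Young's inequality gives $\|k*J\|_{L^r}\lesssim\|J\|_{L^{r'}}$.

Clearly $\|S_j\|_{L^1\to L^\infty}\lesssim2^{(1+3a)j}\le2^{5j}$. For an $L^2$ bound, take the Fourier transform in $(t,x)$:
\[
\widehat{S_jU}(\omega,\xi)=\int_{|v|\le L}M_j(\omega+\xi\cdot v,\xi)\,\widehat U(\omega,\xi,v)\dd v,\qquad M_j(\lambda,\xi)=\int_{I_j}e^{-i\tau\lambda}\,\widehat\zeta(\tau^a\xi)\,\frac{\mathrm d\tau}\tau .
\]
By Plancherel's theorem in $\lambda$ and the bound $|\widehat\zeta(\xi)|^2\lesssim|\xi|$,
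\[
\int_{|v|\le L}|M_j(\omega+\xi\cdot v,\xi)|^2\dd v\lesssim\frac1{|\xi|}\int_\R|M_j(\lambda,\xi)|^2\dd\lambda\lesssim\int_{I_j}\tau^{a-2}\dd\tau\lesssim2^{-j/10}.
\]
So $\|S_j\|_{L^2\to L^2}\lesssim2^{-j/20}$. Riesz--Thorin interpolation, with weight $1/200$ on the first bound, gives $\|S_j\|_{L^{r'}\to L^r}\lesssim2^{-j/50}$, which is summable. Since $U$ has bounded support, the lemma follows.
\end{proof}

\section{Lower bounds with bounded coefficients}\label{s.lower}

We follow the strategy of \cite{HSTlower}; see also \cite{IMSlower}. Suppose that $\|f(t)\|_{L^\infty_q}$ is bounded on the time interval considered. Then $\Lambda_f\lesssim\vv^{2s}$ by \eqref{e.conv}. In the two statements below, $c'>0$ depends only on that bound, on $q$, $T$ and the kernel, and on $c$, the radii, $|v_1|$ and $\tau$.

\medskip\noindent\textbf{(P)} \emph{If $f(t_1)\ge c$ on $B_a(x_1,v_1)$, then $f\ge c'\psi$ for $t\ge t_1$, with $\psi$ as in Lemma~\ref{l.sub}.} In particular, $f(t)$ is bounded below on a ball of fixed radius around $(x_1+(t-t_1)v_1,v_1)$.

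Indeed, for $\beta$ large, $\widetilde\psi=ca^{-4}e^{-\beta(t-t_1)}\psi$ satisfies $\cT\widetilde\psi\le\Qs(f,\widetilde\psi)$. For $\eta>0$, the function $u=f+\eta(1+t)-\widetilde\psi$ is positive at $t_1$ and outside a bounded set, and $\cT u\ge\eta+\Qs(f,u)$. At a first zero of $u$ we would have $\cT u\le0\le\Qs(f,u)$, which is impossible. Let $\eta\to0$.

\medskip\noindent\textbf{(S)} \emph{If $f\ge c$ on $[t_1,t_2]\times B_\rho(x_1)\times B_a(v_1)$ and $\tau>0$, then $f\ge c'$ on $[t_1+\tau,t_2]\times B_{\rho/2}(x_1)\times B_{9a/8}(v_1)$.}

Since $5/4<\sqrt2$, every $v$ with $|v-v_1|\le5a/4$ is the vertex of a right angle whose two endpoints lie in the open ball $B_a(v_1)$. By \eqref{e.K} and compactness, $\int_{B_a(v_1)}K_f(v,v')\dd v'\ge c_3>0$ for all such $v$ and all $(t,x)\in[t_1,t_2]\times B_\rho(x_1)$. Let $0\le\chi\le1$ be smooth, equal to $1$ on the target set, and zero at $t=t_1$ and outside $B_\rho(x_1)\times B_{5a/4}(v_1)$. At a first point where $f=\eps\chi-\eta$, we would have
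\[
C\eps\ge\eps\cT\chi\ge\cT f\ge\Qs(f,f)\ge\eps\Qs(f,\chi)+(c-\eps)c_3\ge-C\eps+(c-\eps)c_3 .
\]
This fails for a small $\eps$ independent of $\eta>0$. Hence $f\ge\eps\chi$.

\begin{proof}[Proof of Lemma~\ref{l.start}]
By \eqref{e.short}, (P) and (S) are available on $[0,t_0]$. Fix $|x|\le a$. By \eqref{e.core} and (P), $f\gtrsim1$ on $[0,\tau]\times B_\rho(x_m)\times B_\rho(v_m)$ for some small $\rho$ and $\tau\le t_0/2$. Finitely many applications of (S) give a lower bound at time $\tau$ near $(x_m,v_2)$, where $v_2=(x-x_m)/(t_0-\tau)$. By (P), this yields a lower bound near $(x,v_2)$ on a short time interval ending at $t_0$. Finitely many further applications of (S) give $f(t_0,x,v)\gtrsim1$ for $|v|\le a$. All radii, times and numbers of steps are uniform for $|x|\le a$.
\end{proof}

\end{document}
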